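\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\sub}{\subseteq}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\G}{\Gamma}
\newcommand{\cN}{\mathcal{N}}

\title{On Sumsets Avoiding Squares and Higher Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Erd\H{o}s--Silverman problem exactly: for all large $N$ we find the largest subsets of $\{1,\dots,N\}$ in which no two elements sum to a square. For $k$th powers we prove that the maximum size is $d_kN+O(N^{1-c_k})$, where $d_k$ is determined by finitely many primes. We show that $d_3=\frac{31}{84}$ and $d_4=\frac{7}{15}$, and we find the extremal sets for cubes and for infinitely many other exponents.
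\end{abstract}

\maketitle

\section{Introduction}

Call a set of positive integers \emph{$k$-admissible} if no two distinct elements of it add up to a $k$th power. How large can a $k$-admissible subset of $[N]=\{1,\dots,N\}$ be, and what do the largest ones look like? We write $F_k(N)$ for the maximum size.

For squares the question is due to Erd\H{o}s and Silverman \cite{eg}. The class $1 \bmod 3$ is $2$-admissible, but Massias \cite{massias} found that one can do better. For $b\in\{10,26\}$ the set
$$E_b:=\{n : n\equiv 1 \bmod 4, \text{ or } n\equiv 14 \bmod 16, \text{ or } n\equiv b \bmod 32\}$$
is $2$-admissible and has density $\frac{11}{32}$; his example is $E_{26}$. Lagarias, Odlyzko and Shearer proved that no periodic example is denser \cite{los1}, and that $F_2(N)\le 0.475N$ for large $N$ \cite{los2}. Khalfalah, Lodha and Szemer\'edi \cite{kls} obtained $F_2(N)=(\frac{11}{32}+o(1))N$ by a regularity argument with tower-type bounds. More recently, Chase \cite{chase} showed that the corresponding threshold for a sumset $A+B$ of two sets is $\frac38$.

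These results leave open both the value of $F_2(N)$ and the extremal sets. We determine them.

\begin{theorem}\label{squares}
For all sufficiently large $N$,
$$F_2(N)=\left\lfloor\frac{N+3}{4}\right\rfloor+\left\lfloor\frac{N+2}{16}\right\rfloor+\left\lfloor\frac{N+22}{32}\right\rfloor,$$
and every $2$-admissible subset of $[N]$ of this size is $E_{10}\cap[N]$ or $E_{26}\cap[N]$. Moreover, the number of $2$-admissible subsets of $[N]$ is $(1+o(1))\big(2^{\#(E_{10}\cap[N])}+2^{\#(E_{26}\cap[N])}\big)$.
\end{theorem}

The question is just as natural for higher powers (we recall it being mentioned in \cite{los2}), but we know of no $k\ge3$ for which even the limiting density had been found. For every exponent we prove a local-to-global principle with a power-saving error term.

\begin{theorem}\label{general}
For every $k\ge2$ there are $d_k,c_k>0$ such that
$$F_k(N)=d_kN+O_k(N^{1-c_k}).$$
The constant $d_k$ is the supremum of the densities of periodic $k$-admissible sets whose period has no prime factor above $9k^2$. It satisfies $\frac14\le d_k\le\frac12-\frac1{8k}$, with equality on the right when $k\ge8$ is a power of $2$.
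\end{theorem}

In many cases we can say much more, and the answers differ in kind.

\begin{theorem}\label{higher}
Let $N$ be sufficiently large in terms of $k$.
\begin{enumerate}
\item[(a)] $F_3(N)=\frac{31}{84}N+O(1)$. Every extremal set is $E\cap[N]$ for one of $80$ explicit sets $E$ of period $6552$, listed in Section \ref{cubes}.
\item[(b)] If $N=\sum_j a_j16^j$ with $0\le a_j\le15$, then
$$F_4(N)=\frac{7}{15}N-\frac1{15}\sum_j\min(7a_j,\,120-8a_j)+O(1).$$
\item[(c)] If $k=p^{e-1}(p-1)$ with $p$ an odd prime and $e\ge2$, then the unique extremal set is $\{n\le N: 1\le (n\bmod p^e)\le\frac12(p^e-1)\}$.
\end{enumerate}
\end{theorem}

One of the sets in (a) consists of the $n\equiv1,2,3 \bmod 9$, the $n\equiv 4\bmod 9$ with $n\equiv1,2\bmod 7$, and the $n\equiv4\bmod9$ with $n\equiv3\bmod7$ and $n\equiv1\bmod4$. The density in (b) is attained by
$$E^*:=\{16^ju : j\ge0,\ u\equiv 9,10,\dots,15 \bmod 16\},$$
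and by no periodic set, since $F_4(N)-\frac7{15}N$ is unbounded below. Part (c) covers $k=6,18,20,42,\dots$; for instance $d_6=\frac49$. All three theorems remain true if we also forbid $2a$ to be a $k$th power, because our examples have this property. The thresholds for $N$ in Theorems \ref{squares} and \ref{higher} come from a compactness argument, and we do not compute them.

Like \cite{los1}, we treat the modular problem as a question about independent sets in a product of graphs, one for each prime. Our main tools are Zhu's decomposition of such sets \cite{zhu} and a weighted version, with its case of equality, of a theorem of T\'oth \cite{toth}. They reduce the problem to inequalities at single primes, which we check by hand. In particular we get a short proof of the bound $\frac{11}{32}$ that avoids the integer programs of \cite{los1}.

The passage to the integers uses no regularity lemma. We work in residue classes to a modulus as large as a power of $N$, in which the $k$th powers have little bias; this is a form of the $W$-trick (compare \cite{ks}). The densities of an admissible set in these classes can then be rounded to a solution of the modular problem. The exact results follow by the stability method, since any few elements outside an extremal example exclude many more elements inside it.

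\section{Notation}

We fix $k\ge2$, and implied constants may depend on $k$. We write $\#A$ for cardinality, $v_p$ for the $p$-adic valuation, $e(\theta)=e^{2\pi i\theta}$, and $\wh f(\theta)=\sum_n f(n)e(n\theta)$.

A \emph{space} is a finite or countable product $X$ of rings $\Z_p$, where a prime may be repeated. Its Haar probability measure is denoted by $|\cdot|$. We put $\Z_\Pi=\prod_{p\in\Pi}\Z_p$ and $\Zh=\prod_p\Z_p$. Subsets of a space are Borel and are considered up to null sets; thus two sets \emph{meet} if their intersection has positive measure. A union of residue classes is viewed both in $\Z$ and in $\Zh$. The sections of $U\sub X\times Y$ are $U^y\sub X$ and $U_x\sub Y$. On a space $X$ define
$$Tf(x):=\int_X f(z^k-x)\,dz,\qquad \G(U):=\{T1_U>0\},\qquad \G[U]:=U\cup\G(U).$$
A set $U$ is \emph{independent} if it does not meet $\G(U)$. Let $d(X)$ be the supremum of the measures of independent sets, and \emph{define} $d_k:=d(\Zh)$. We use the following facts freely.

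\begin{enumerate}
\item[(F1)] $T$ is self-adjoint, so $V$ meets $\G(U)$ if and only if $U$ meets $\G(V)$. We have $\langle 1_V,T1_U\rangle=\int|V\cap(z^k-U)|\,dz$ with a continuous integrand, so $z^k-U\sub\G(U)$ for every $z$. In particular $-U\sub\G(U)$, and an independent union of residue classes is $k$-admissible. By averaging, if a residue class $C$ consists of $k$th powers and $U$ meets a class $C'$ to the same modulus, then $C-C'\sub\G(U)$.
\item[(F2)] For a character $\chi$ we have $T\chi=\tau(\chi)\ol\chi$, where $\tau(\chi)=\int\chi(z^k)\,dz$. As $0$ and $1$ are $k$th powers in each factor, $|\tau(\chi)|<1$ for $\chi\ne1$. Hence $|\G(V)|\le|V|$ forces $|V|\in\{0,1\}$, since it gives $T1_V=1_{\G(V)}$ and $\|T1_V\|_2=\|1_V\|_2$.
\item[(F3)] On $X\times Y$ we have $T=T_XT_Y$ and $\G=\G_Y\G_X$, where the subscript indicates the coordinate acted on.
\end{enumerate}

Let $M_p=p^{v_p(k)+1}$, except that $M_2=2^{v_2(k)+2}$ when $k$ is even. All elements of $1+M_p\Z_p$ are $k$th powers, and $M_p\mid p^k$ if $k\ge3$. So the $k$th powers of units in $\Z_p$ form a set $H$ of classes mod $M_p$. Their measure is
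$$\delta_2=\frac1{M_2},\qquad \delta_p=\frac{1-1/p}{g_p}\quad(p\text{ odd}),\qquad\text{where } g_p:=p^{v_p(k)}\gcd(k,p-1)\text{ divides }k.$$

\section{The Modular Problem}

We bound independent sets by means of the following certificates.

\begin{definition}
A function $w:X\to(0,\frac12]$ is a \emph{cover} of $X$ if $|I|\le\int_{\G[I]}w$ for every independent $I\sub X$. A non-null independent set for which equality holds is \emph{tight}.
\end{definition}

Thus $d(X)\le\int w$, and an independent set of measure $\int w$ is tight. For constant weights and finite graphs, the first assertion of the next lemma is T\'oth's theorem \cite{toth}.

\begin{lemma}\label{product}
Suppose that $W(\cdot,y)$ covers $X$ for every $y\in Y$, and $W(x,\cdot)$ covers $Y$ for every $x\in X$. Then $W$ covers $X\times Y$. If $U$ is tight for $W$, then for almost every $y$, either $|U^y|\in\{0,1\}$ or $U^y\setminus\G(U^y)$ is tight for $W(\cdot,y)$. The same holds for the sections $U_x$.
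\end{lemma}

\begin{proof}
Let $w$ be a cover of a space, and write $w(V)=\int_Vw$. For any set $V$, the set $V^\circ=V\setminus\G(V)$ is independent, and $\G(V^\circ)$ does not meet $V$. So $\G(V)$ contains the disjoint sets $V\setminus V^\circ$ and $\G(V^\circ)$, and
\begin{equation}\label{growth}
w(\G(V))-w(V)\ge w(\G(V^\circ))-w(V^\circ)\ge\int_{V^\circ}(1-2w).
\end{equation}
Let $U\sub X\times Y$ be independent, and put $U'=\G_X(U)$ and $U''=\G_Y(U')=\G(U)$. Apply \eqref{growth} to the sections of $U$ in $X$ and to those of $U'$ in $Y$. Since $U$ does not meet $U''$, it lies in $(U\setminus U')\cup(U'\setminus U'')$. Therefore
$$W(U'')-W(U)\ge\int_{U\setminus U'}(1-2W)+\int_{U'\setminus U''}(1-2W)\ge |U|-2W(U),$$
which says that $|U|\le W(\G[U])$.

If $U$ is tight, then equality holds throughout \eqref{growth} for almost every $V=U^y$. So either $V^\circ$ is tight, or it is null and $\G(V)=V$. In the latter case (F2) applies.
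\end{proof}

We have two general sources of covers. For $I\sub\Z_p$, let $\ol I$ be the set of classes mod $M_p$ that $I$ meets, and put $\partial:=(H-\ol I)\setminus(-\ol I)$. The classes in $\partial$ lie in $\G(I)\setminus(-I)$.

\begin{lemma}\label{chowla}
If $I\sub\Z_p$ is independent and non-null, then $|\G(I)|\ge|I|+\#\partial/M_p\ge|I|+\delta_p$. Hence the constant $\frac12(1-\delta_p)$ covers $\Z_p$, and its tight sets have $|I|=\frac12(1-\delta_p)$ and $\G[I]=\Z_p$.
\end{lemma}

\begin{proof}
Chowla's theorem \cite[Theorem 2.1]{nathanson} says that if $S\sub\Z/M\Z$ consists of $0$ and some units, then $\#(S+B)\ge\min(M,\#S+\#B-1)$ for nonempty $B$. Take $S=H\cup\{0\}$ and $B=-\ol I$. By independence $H-\ol I$ is disjoint from $\ol I$, so $\#H+\#\ol I\le M_p$. Hence $\#\partial\ge\#H$. Finally, $2|I|\le|\G[I]|-\delta_p\le(1-\delta_p)|\G[I]|$.
\end{proof}

The second source combines the standard eigenvalue bounds of Hoffman and Tanner.

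\begin{lemma}\label{spectral}
If $0<\lam<1$ and $|\tau(\chi)|\le\lam$ for all characters $\chi\ne1$ of $X$, then $\lam/(1+\lam)$ covers $X$. If $X$ is a product of rings $\Z_p$ with $p\ge P>k^2$, one may take $\lam=(k-1)P^{-1/2}$.
\end{lemma}

\begin{proof}
Let $I$ be independent, of measure $a>0$. Then $0=\langle1_I,T1_I\rangle\ge a^2-\lam a(1-a)$, so $a\le\lam/(1+\lam)$. By Cauchy--Schwarz,
$$a^2\le|\G(I)|\,\|T1_I\|_2^2\le|\G(I)|\,\big(a^2+\lam^2a(1-a)\big)\le\lam a|\G(I)|.$$
This proves the first claim. For $p\nmid k$, a character of $\Z_p$ of conductor $p$ has $|\tau(\chi)|\le(k-1)p^{-1/2}$ by the Gauss sum bound \cite[Lemma 4.3]{vaughan}. For a higher conductor the units contribute nothing, so $|\tau(\chi)|\le1/p$. Finally, $\tau$ is multiplicative over the factors.
\end{proof}

\begin{corollary}\label{dominant}
Let $\Sigma\sub\Pi$ be sets of primes, with $\Sigma$ finite. Suppose that the constant $\rho$ covers $\Z_p$ for $p\in\Sigma$, and that each $\Z_p$ with $p\in\Pi\setminus\Sigma$ is covered by a smaller constant. Then $\rho$ covers $\Z_\Pi$, and every tight set depends only on the coordinates in $\Sigma$.
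\end{corollary}

\begin{proof}
Treat all large primes as a single factor, using Lemma \ref{spectral}. By Lemma \ref{product}, some constant below $\rho$ covers $\Z_{\Pi\setminus\Sigma}$, so $\rho$ has no tight set there. Now apply Lemma \ref{product} to $\Z_\Sigma\times\Z_{\Pi\setminus\Sigma}$.
\end{proof}

Next we show that large primes never help, whatever $k$ is. The term $\frac14(1-|\G[I]|)$ below is what will later give a power saving.

\begin{proposition}\label{finite}
Let $\Pi_0$ be the set of primes up to $9k^2$. Every independent $I\sub\Zh$ satisfies
$$|I|+\tfrac14\big(1-|\G[I]|\big)\le d(\Z_{\Pi_0}).$$
In particular $d_k=d(\Z_{\Pi_0})$, and $\frac14\le d_k\le\frac12-\frac1{8k}$.
\end{proposition}

\begin{proof}
If $k$ is odd, let $t=2$ and let $J\sub\Z_2$ be the class $1\bmod4$. If $k$ is even, let $t=3$ and let $J\sub\Z_3$ be the union of the classes $1,\dots,\frac12(M_3-1)$ mod $M_3$. In both cases $J$ is independent and has measure $\rho:=\frac12(1-\delta_t)\ge\frac14$. For an independent set $I$ in any space $X$, the set
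\begin{equation}\label{fill}
(I\times\Z_t)\cup\big((X\setminus\G[I])\times J\big)\sub X\times\Z_t
\end{equation}
is independent and has measure $|I|+\rho(1-|\G[I]|)$. So it suffices to prove $d(\Zh\times\Z_t)\le d(\Z_{\Pi_0})$.

Write $\Zh\times\Z_t=X\times Y$, where $X=\Z_{\Pi_0\setminus\{t\}}$ and $Y=\Z_t\times\Z_t\times\prod_{p>9k^2}\Z_p$. By Lemmas \ref{product}--\ref{spectral}, $\rho$ covers $Y$. Let $U\sub X\times Y$ be independent, so that $\G_X(U)$ and $\G_Y(U)$ are disjoint. Following Zhu \cite{zhu}, put $A=U\setminus\G_X(U)$ and $B=U\cap\G_X(U)$. The sections $A^y$ are independent, and so are the sections $B_x$, because $B$ misses $\G_Y(U)$.

The sets $\G_X[A]$ and $\G_Y[B]$ are disjoint. Indeed, $\G_X(A)$ misses both $U$ and $\G_Y(U)$, while $A$ misses $\G_Y(B)$ because $B$ misses $\G_Y(A)$. Hence $|B|\le\rho|\G_Y[B]|\le\rho(1-|\G_X[A]|)$, and by \eqref{fill}
$$|U|\le\int_Y\Big(|A^y|+\rho\big(1-|\G[A^y]|\big)\Big)\,dy\le d(X\times\Z_t)=d(\Z_{\Pi_0}).$$
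The set $J$ shows that $d_k\ge\frac14$. Since $\delta_p\ge\frac1{4k}$ for all $p$, Lemmas \ref{product} and \ref{chowla} give $d(\Z_{\Pi_0})\le\frac12-\frac1{8k}$.
\end{proof}

We need a weighted and quantitative form of this. Given $P\ge9k^2$ and $\ell\ge1$, put
$$m:=\prod_{p\le P}p,\qquad Q:=m^{k(\ell+2)}.$$
Call $r,s\in\Z/Q\Z$ \emph{linked} if $r+s\equiv z^k\bmod Q$ for an integer $z$ with $v_p(z)\le\ell$ for all $p\le P$.

\begin{proposition}\label{weighted}
Let $k\ge3$.
\begin{enumerate}
\item[(i)] Some independent union of classes mod $m^{k\ell}$ has measure at least $d_k-O(2^{-k\ell})$.
\item[(ii)] Suppose that $\al:\Z/Q\Z\to[0,1]$ satisfies $\al(s)\le\frac14(1-\al(r))$ whenever $r,s$ are linked and $\al(r)>\frac14$. Then the mean of $\al$ is at most $d_k+O(2^{-k\ell})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Pi$ be the set of primes up to $P$. For each $p\in\Pi$ and each pair $\{c,-c\}$ of distinct classes mod $p^{k\ell}$, independently choose a uniformly random point $\phi_p(c)\in\Z_p$ of the class $c$, and put $\phi_p(-c)=p^{k\ell}-\phi_p(c)$. Together these define a random map $\phi$ to $\Z_\Pi$, on all but a proportion $O(2^{-k\ell})$ of the classes mod $m^{k\ell}$. Each $\phi(c)$ is uniform in the class $c$.

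We claim that if $c+c'$ is a $k$th power mod $m^{k\ell}$, then $\phi(c)+\phi(c')=z^k$ with $v_p(z)\le\ell$ for all $p\in\Pi$. Indeed, the $p$-component of this sum is either $p^{k\ell}$, or lies in $z_0^k(1+p^k\Z_p)$ for some $z_0$ with $v_p(z_0)<\ell$. The elements of $1+p^k\Z_p$ are $k$th powers, as $k\ge3$.

(i) By Proposition \ref{finite} there is an independent $U\sub\Z_\Pi$ with $|U|>d_k-2^{-k\ell}$. Let $V$ be the union of the classes mod $m^j$ in which $U$ has relative measure above $\frac12$. Then $|V|\to|U|$ as $j\to\infty$. No two points of $V$ sum to a power $z^k$, since otherwise $U$ would meet $z^k-U$. So $\phi^{-1}(V)$ is independent, and for large $j$ its expected measure is at least $d_k-O(2^{-k\ell})$.

(ii) Choose $t\in[0,1]$ uniformly, and let $I=\{r:\al(r)>\max(t,\frac14)\}$. No two elements of $I$, equal or not, are linked. Let $R$ be the set of $s$ with $\al(s)\le\frac14$ that are linked to no element of $I$. If $\al(r)>\frac14$, then $r\in I$ with probability $\al(r)$. If $\al(s)\le\frac14$, then $s\in R$ with probability at least $4\al(s)$, by the hypothesis. So the mean of $\al$ is at most the expectation of $|I|+\frac14|R|$.

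By the claim, $\phi^{-1}(I)$ is independent and $\phi^{-1}(R)$ is disjoint from $\G[\phi^{-1}(I)]$. Thus $|\phi^{-1}(I)|+\frac14|\phi^{-1}(R)|\le d_k$ by Proposition \ref{finite}. Now average over $\phi$ and $t$.
\end{proof}

The exact results rest on the following classification, which we prove in Section \ref{local}.

\begin{proposition}\label{classification}
The value of $d_k$, and the independent subsets of $\Zh$ of measure $d_k$, are as follows.
\begin{enumerate}
\item[(i)] For $k=2$: the value is $\frac{11}{32}$, and the sets are $E_{10}$ and $E_{26}$.
\item[(ii)] For $k=3$: the value is $\frac{31}{84}$, and the sets are the $80$ sets of Section \ref{cubes}.
\item[(iii)] For $k=4$: the value is $\frac7{15}$, and the only set is the $2$-adic analogue of $E^*$.
\item[(iv)] For $k$ as in Theorem \ref{higher}(c): the value is $\frac12(1-p^{-e})$, and the only set is the union of the classes $1,\dots,\frac12(p^e-1)$ mod $p^e$.
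\end{enumerate}
\end{proposition}

\section{Converting to Integers}

For $A\sub[N]$, let $\cN(A)$ be the number of pairs $(a,a')\in A^2$ whose sum is a $k$th power. If $A$ is $k$-admissible then $\cN(A)\le N$. Put $\sigma=2^{-k}/(4k)$ and $\gamma=\sigma/2$.

\begin{lemma}\label{mixing}
Let $\lam>0$, and let $P$ and $N$ be sufficiently large in terms of $\lam$. Suppose that $Q=m^{k(\ell+2)}\le N^\gamma$. For $A\sub[N]$, let $\al(r)$ be the proportion of the set $C_r=\{n\le N:n\equiv r\bmod Q\}$ that lies in $A$. Then for linked $r,s$,
$$\al(r)\al(s)\le\lam\sqrt{(1-\al(r))\al(s)}+O\big(Q^2(N+\cN(A))N^{-1-1/k}\big).$$
\end{lemma}

\begin{proof}
Let $z_0$ be an integer showing that $r,s$ are linked, and put $D=Q/\gcd(Q,kz_0^{k-1})$. For $p\le P$ we have $v_p(D)-v_p(z_0)\ge2k-v_p(k)>v_p(k)$. Hence
$$(z_0+Dt)^k=z_0^k+Qh(t),$$
where $h\in\Z[t]$ has linear coefficient prime to $m$ and all higher coefficients divisible by $m$. In particular $h$ permutes the residues modulo every power of every $p\le P$.

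Define two functions on $[2N]$. Let $\nu(n)=Dkz^{k-1}$ if $n=z^k$ with $z\ge1$ and $z\equiv z_0\bmod D$, and let $\nu(n)=0$ otherwise. Let $\mu(n)=Q1_{n\equiv r+s\bmod Q}$. We claim that
\begin{equation}\label{uniform}
\sup_\theta|\wh\nu(\theta)-\wh\mu(\theta)|\ll P^{-1/k}N+N^{1-\gamma}.
\end{equation}

Let $a/q$ be a reduced fraction and let $0\le x<y\le2N$. Splitting $z$ into classes mod $qD$, we get
\begin{equation}\label{partial}
\sum_{x<n\le y}(\nu-\mu)(n)\,e(an/q)=(G-G_0)(y-x)+O(qQN^{1-1/k}).
\end{equation}
Here $G$ is the mean of $e(a(z_0^k+Qh(t))/q)$ over $t\bmod q$, and $G_0=e(az_0^k/q)1_{q\mid Q}$. Put $q'=q/\gcd(q,Q)$. If $q'=1$ then $G=G_0$. If $q'$ has a prime factor $p\le P$, then $G=G_0=0$ by the permutation property. Otherwise $q'>P$ is prime to $Q$, and $|G|$ is the modulus of a normalised complete $k$th power sum mod $q'$. This is $O(q'^{-1/k})$ by \cite[Theorem 4.2]{vaughan}. So in all cases $G-G_0\ll P^{-1/k}$.

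If $|\theta-a/q|\le N^{-1+1/(4k)}$ for some $q\le N^{1/(4k)}$, then \eqref{partial} and partial summation give $\wh\nu(\theta)-\wh\mu(\theta)\ll P^{-1/k}N+QN^{1-1/(2k)}$, which suffices.

For all other $\theta$, the distance from $Q\theta$ to $\Z$ is at least $QN^{-1+1/(4k)}$, so $\wh\mu(\theta)\ll N^{1-1/(4k)}$. By Dirichlet's theorem, such a $\theta$ is within $q^{-2}$ of a reduced fraction with denominator $N^{1/(4k)}<q\le N^{1-1/(4k)}$. Weyl's inequality \cite[Lemma 2.4]{vaughan} then gives $\sum_{z\le Z}e(\theta z^k+\beta z)\ll N^{1/k-\sigma}$, uniformly in $\beta$ and in $Z\le(2N)^{1/k}$. Detecting $z\equiv z_0\bmod D$ with additive characters and summing by parts, we find $\wh\nu(\theta)\ll QN^{1-\sigma}$. This proves \eqref{uniform}.

Now let $\Lambda(f,g)=\sum_{x,y}f(x)g(y)(\nu-\mu)(x+y)$, and put $g_r=1_{A\cap C_r}-\al(r)1_{C_r}$. Both $\nu$ and $\mu$ are supported on the class $r+s$. So \eqref{partial} with $q=1$ shows that the kernel of $\Lambda$ on $C_r\times C_s$ has row and column sums $O(QN^{1-1/k})$. Therefore
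$$\Lambda(1_{A\cap C_r},1_{A\cap C_s})=\Lambda(g_r,g_s)+O(N^{2-1/k}).$$
The left side is $O(QN^{1-1/k}\cN(A))-Q\al(r)\al(s)\,\#C_r\,\#C_s$. By Parseval, $|\Lambda(g_r,g_s)|$ is at most $\|g_r\|_2\|g_s\|_2$ times the supremum in \eqref{uniform}, and $\|g_r\|_2^2=\al(r)(1-\al(r))\#C_r$. Dividing by $Q\,\#C_r\,\#C_s\asymp N^2/Q$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The case $k=2$ follows from Theorem \ref{squares}, proved below, so let $k\ge3$. Fix $P$ as in Lemma \ref{mixing} with $\lam=\frac1{10}$, and take $\ell$ maximal with $Q\le N^\gamma$. Then $2^{-k\ell}\ll N^{-c}$ for some $c=c(k)>0$. Proposition \ref{weighted}(i) gives $F_k(N)\ge d_kN-O(N^{1-c}+Q)$.

Let $A\sub[N]$ be $k$-admissible and put $\eta=N^{-1/(2k)}$. If $r,s$ are linked and $\al(r)>\frac14$, then Lemma \ref{mixing} gives
$$\tfrac14\al(s)\le\tfrac1{20}\big(1-\al(r)+\al(s)\big)+O(\eta),\qquad\text{so}\qquad \al(s)\le\tfrac14(1-\al(r))+O(\eta).$$
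Thus $\max(\al-K\eta,0)$ satisfies the hypothesis of Proposition \ref{weighted}(ii) for a suitable constant $K$. Hence $\#A\le d_kN+O(N^{1-c}+\eta N+Q)$, which proves the asymptotic formula.

The description of $d_k$ follows from Proposition \ref{weighted}(i) with $P=9k^2$, and the bounds are in Proposition \ref{finite}. Finally, let $k\ge8$ be a power of $2$. Take the classes $1,\dots,2k-1$ mod $4k$ together with the class $2k\bmod8k$. A sum of two elements either is not $0$ or $1$ mod $4k$, or has $2$-adic valuation $v_2(4k)<k$. So this set is $k$-admissible, and its density is $\frac12-\frac1{8k}$.
\end{proof}

For the exact results we need two more lemmas. The first gives stability.

\begin{lemma}\label{stability}
Let $A_N\sub[N]$, for $N$ in an infinite sequence, satisfy $\cN(A_N)=o(N^{1+1/k})$ and $\#A_N\ge(d_k-o(1))N$. Then there is an independent $U\sub\Zh$ of measure $d_k$ such that, along a subsequence, $\#(A_N\cap C)/N\to|U\cap C|$ for every residue class $C$.
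\end{lemma}

\begin{proof}
Pass to a subsequence along which all the limits exist. They define a measure on $\Zh$ dominated by Haar measure, so they equal $\int_Cf$ for some $f:\Zh\to[0,1]$. Let $f_Q$ be the average of $f$ over classes mod $Q$. Given $\lam>0$ and large $P$, Lemma \ref{mixing} shows that $f_Q(r)f_Q(s)\le\lam$ for linked $r,s$. Hence
$$\langle f_Q,Tf_Q\rangle=\iint f_Q(x)f_Q(z^k-x)\,dx\,dz\le\lam+\sum_pp^{-\ell-1}.$$
Let $P,\ell\to\infty$, so that $f_Q\to f$ in $L^2$, and then let $\lam\to0$. We get $\langle f,Tf\rangle=0$, so $U=\{f>0\}$ is independent. Now $d_k\le\int f\le|U|\le d_k$, and thus $f=1_U$.
\end{proof}

The second says that small sets have large neighbourhoods.

\begin{lemma}\label{expansion}
There is $\kappa=\kappa(k)>0$ with the following property. Let $E,E'$ be unions of classes mod $q$ such that each $x\in E'$ has $z^k-x\in E$ for some integer $z$. Let $N$ be large in terms of $q$, let $S\sub E'\cap[N]$ be nonempty, and let $S'$ be the set of $y\in E\cap[N]$ for which $x+y$ is a $k$th power for some $x\in S$. Then $\#S'\gg_q\#S\,(N/\#S)^\kappa$.
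\end{lemma}

\begin{proof}
Let $g(\theta)=\sum_{z\le(2N)^{1/k}}e(\theta z^k)$. An integer $n$ has $O(n^{j/k-1})$ representations as a sum of $j=2^k+1$ positive $k$th powers \cite[Chapter 2]{vaughan}. With $s=2j$, Parseval therefore gives $\|g\|_s\ll N^{1/k-1/s}$.

For each $x\in S$, every class mod $q$ contains $\gg_qN^{1/k}$ positive integers $z$ with $x<z^k\le x+N$. So by the inequalities of H\"older and Hausdorff--Young,
$$N^{1/k}\#S\ll_q\int_0^1|\wh{1_S}\,\wh{1_{S'}}\,g|\ll N^{1/k-1/s}(\#S\,\#S')^{\frac12+\frac1{2s}}.$$
This is the claim, with $\kappa=2/(s+1)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{squares} and \ref{higher}]
First let $k$ be as in Proposition \ref{classification}(i), (ii) or (iv). Suppose that for infinitely many $N$ some extremal $A\sub[N]$ is not of the form $E\cap[N]$ with $E$ one of the sets listed there. By Lemma \ref{stability}, along a subsequence one of these periodic sets $E$ has $\#(A\setminus E)=o(N)$. The set $S=A\setminus E$ is nonempty, by the maximality of $A$.

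Proposition \ref{finite} shows that $\G[E]=\Zh$, so Lemma \ref{expansion} applies with $E'$ the complement of $E$. It gives $\#S'>\#S$ for large $N$. Since $A$ avoids $S'$, we get $\#A<\#(E\cap[N])$, a contradiction. This proves Theorem \ref{higher}(a) and (c). It also proves the first part of Theorem \ref{squares}, whose formula is $\#(E_{10}\cap[N])$.

Next let $k=4$. Let $E$ consist of the classes $9,\dots,15$ mod $16$, and $E'$ of the classes $1,\dots,8$. The hypothesis of Lemma \ref{expansion} holds with $z\in\{0,1\}$. If $A\sub[N]$ is extremal, then $S=A\cap E'$ has size $o(N)$, by Lemma \ref{stability} and Proposition \ref{classification}(iii). The set $(A\setminus S)\cup(E\cap[N])$ is $4$-admissible, and by Lemma \ref{expansion} it is larger than $A$ unless $S$ is empty. So for large $N$ we have $A\sub E\cup16\Z$, and therefore
$$F_4(N)=\#(E\cap[N])+F_4(\lfloor N/16\rfloor).$$
Here $\#(E\cap[N])=7\lfloor N/16\rfloor+\max(a_0-8,0)$. Iterating, and using $\sum_{j\ge1}\lfloor N/16^j\rfloor=\frac1{15}(N-\sum_ja_j)$, we obtain Theorem \ref{higher}(b).

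It remains to count the $2$-admissible sets. We use the graph container lemma of Kleitman and Winston \cite{kw,samotij}. For a graph on $N$ vertices and $\Delta\ge1$, it gives at most $\sum_{j\le N/\Delta}\binom Nj$ vertex sets, the containers, such that each independent set lies in one of them. Each container is the union of at most $N/\Delta$ vertices and a set inducing maximum degree below $\Delta$. With $\Delta=\lceil N^{1/4}\rceil$ we get $2^{o(N)}$ containers $B$, each with $\cN(B)\ll N^{5/4}$.

Fix a small $\epsilon>0$. By Lemma \ref{stability} there is $\eta>0$ such that, for large $N$, each container either has size at most $(\frac{11}{32}-\eta)N$, or has at most $\epsilon N$ elements outside one of $E_{10},E_{26}$. Containers of the first kind hold $o(2^{11N/32})$ sets in total. For $E\in\{E_{10},E_{26}\}$ and $1\le t\le\epsilon N$, Lemma \ref{expansion} shows that the number of admissible $A$ with $\#(A\setminus E)=t$ is at most
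$$(eN/t)^t\,2^{\#(E\cap[N])-ct(N/t)^\kappa}\le2^{\#(E\cap[N])-cN^\kappa/2},$$
where $c>0$ is absolute and $\epsilon$ is small enough. The sum over $t$ is $o(2^{11N/32})$. So almost all admissible sets lie in $E_{10}$ or $E_{26}$, and only $O(2^{10N/32})$ lie in both.
\end{proof}

\section{Solving the Local Problems}\label{local}

We now prove Proposition \ref{classification}. The sets listed there are easily checked to be independent and of the stated measure, so we need only prove the upper bounds and uniqueness.

\subsection{Squares}
For odd $p$ we have $\delta_p\ge\frac13$, so $\frac13$ covers $\Z_p$. By Corollary \ref{dominant}, it suffices to prove the following.

\begin{lemma}
For $k=2$ the constant $\frac{11}{32}$ covers $\Z_2$, and the only tight sets are $E_{10}$ and $E_{26}$.
\end{lemma}

\begin{proof}
Write $\|V\|=32|V|$ and call this the mass of $V$. Let $I$ be independent, write $\G=\G(I)$, and put
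$$D=2\|I\|-\|\G\|,\qquad R=32-\|\G[I]\|,\qquad\Phi(I)=D+R/32.$$
The inequality $|I|\le\frac{11}{32}|\G[I]|$ is equivalent to $\Phi(I)\le1$. Null sets have $\Phi=1$. Suppose that $I$ is non-null; then $D\le0$ implies $\Phi(I)<1$.

Let $C_a$ be the class $a\bmod4$. Let $I_j$ be the part of $I$ in the class $j\bmod8$, and put $x_j=\|I_j\|\le4$. Call $j$ \emph{used} if $x_j>0$. In that case the whole \emph{partner} class $1-j\bmod8$, of mass $4$, lies in $\G$. Also $-I_j$ and $4-I_j$ lie in $\G$, one in each of the two classes mod $8$ that make up $C_{-j}$. For even $j$ one of these classes is $j$ itself, so $x_j\le2$. Thus a used even class and its partner together contribute at most $0$ to $D$.

\smallskip
\emph{Case 1: $I$ meets both $C_1$ and $C_3$.} For $a=1,3$, let $n_a\in\{1,2\}$ be the number of used classes in $C_a$, and let $y_a=\max(x_a,x_{a+4})$. Each class mod $8$ in $C_{-a}$ contains mass at least $y_a$ of $\G$. Counting $\G$ only in the used classes and their partners, we get
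$$D\le n_1(2y_1-4-y_3)+n_3(2y_3-4-y_1).$$
The coefficients of $y_1,y_3$ are non-negative, and the right side vanishes at $y_1=y_3=4$. So $D\le0$.

\smallskip
\emph{Case 2: $I$ misses $C_{-a}$, where $a\in\{1,3\}$.} Let $n,n'$ be the numbers of used classes in $C_a,C_{1+a}$. Put $x=\|I\cap C_a\|$ and $y=\max(x_a,x_{a+4})$, and let
$$D'=2\|I\cap C_{1+a}\|-\|\G\cap C_{1+a}\|,\qquad R'=8-\|\G[I]\cap C_{1+a}\|.$$
The used classes in $C_{1-a}$, with their partners in $C_a$, contribute at most $0$ to $D$. The used classes in $C_a$ have their partners in $C_{1-a}$. Finally $\|\G\cap C_{-a}\|\ge4n'+(2-n')y$. Therefore
$$D\le2x-4n-4n'-(2-n')y+D'.$$
If $n'\le1$, then $D'\le0$ and $2x-4n\le n(2y-4)\le2y$, so $D\le0$. If $n'=2$ and $n\le1$, then $D'\le\|I\cap C_{1+a}\|\le4$ and $2x-4n\le4$, so again $D\le0$. We are left with $n=n'=2$. Then $C_{1-a}\cup C_{-a}\sub\G$ and $R\le8-x+R'$. Hence
\begin{equation}\label{reduce}
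\Phi(I)\le D'+R'/32,\qquad\text{with equality only if }x=8.
\end{equation}

If $a=3$, write $I\cap C_0=4I'$. Then $I'$ is independent and $4\G(I')\sub\G$, so $\Phi(I)\le\frac14\Phi(I')$.

If $a=1$, we work mod $32$ inside $C_2$. The class $4\bmod32$ consists of squares. So $I$ misses the classes $2$ and $18$, and it meets exactly one of $10$ and $26$, the other lying in $\G$. Let $u$, $b$, $c$ be the masses of $I$ in $\{14,30\}$, $\{6,22\}$, $\{10,26\}$. The sets $-I$, $4-I$ and $16-I$ show that $\G$ has mass at least
$$u\text{ in }\{2,18\},\qquad b\text{ in }\{14,30\},\qquad\max(u,2c)\text{ in }\{6,22\},$$
and at least $b/2$ in each of the classes $10$ and $26$. Consequently $c+b/2\le1$, and $\G$ has mass at least $1+b/2$ in $\{10,26\}$. Adding up,
$$D'\le b/2-1+\min(u,2c).$$
So $D'\le c\le1$ and $D'\le u+b/2-1$, which give $u+b+c\ge2D'+1$. Therefore
$$R'=8-3(u+b+c)+D'\le5(1-D').$$
By \eqref{reduce}, $\Phi(I)\le1$. Equality requires $x=8$ and $D'=1$, and so $c=1$, $b=0$, $u=2$. That is, $I$ is $E_{10}$ or $E_{26}$.

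In all cases $\Phi(I)\le\max(1,\frac14\sup\Phi)$. As $\Phi$ is bounded, $\sup\Phi\le1$. The case $a=3$ of \eqref{reduce} then gives $\Phi(I)\le\frac14$, so it yields no tight set.
\end{proof}

\subsection{Fourth powers}
For odd $p$ we have $\delta_p\ge\frac15$, so $\frac25$ covers $\Z_p$. By Corollary \ref{dominant} we may work in $\Z_2$, where $M_2=16$ and $H=\{1\}$. The constant $\frac7{15}$ is a cover if and only if
$$\Psi(I):=|I|-7\,|\G(I)\setminus(-I)|\le0$$
for all independent $I$. Let $I$ be non-null. If $\#\partial\ge2$, then $\Psi(I)\le\frac12-\frac78<0$.

Otherwise $\ol I$ is a cyclic interval. It contains neither of the pairs $\{0,1\}$ and $\{8,9\}$, so it lies in $\{1,\dots,8\}$ or in $\{9,\dots,16\}$. Let $C$ be the class $8$ or the class $16$ accordingly. Then $|I\setminus C|\le\frac7{16}$, so $\Psi(I)\le0$ if $I$ misses $C$. If $I$ meets $C$, then the class in $\partial$ is not $C$, and
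$$\Psi(I)\le|I\cap C|-7\,|C\cap\G(I)\setminus(-I)|.$$

Suppose that $C$ is the class $8$. It splits into $16$ classes mod $256$, and the class $16\bmod256$ consists of fourth powers. The map $x\mapsto16-x$ fixes two of these classes and pairs off the rest. So the set $S$ of those that $I$ meets has at most $7$ elements. Since $16-S\ne-S$, some whole class lies in $\G(I)\setminus(-I)$. Thus $\Psi(I)\le0$, and also $|I|\le\frac7{16}+\frac7{256}<\frac7{15}$.

Suppose that $C$ is the class $16$, and write $I\cap C=16I'$. Then $I'$ is independent and $\Psi(I)\le\frac1{16}\Psi(I')$.

It follows that $\sup\Psi\le0$, so $d_4=\frac7{15}$. An independent set of measure $\frac7{15}$ must fall in the last case. Since $\frac7{15}=\frac7{16}+\frac1{16}\cdot\frac7{15}$, it consists of the classes $9,\dots,15$ and a set $16I'$ with $|I'|=\frac7{15}$. Iterating gives Proposition \ref{classification}(iii).

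\subsection{The exponents $p^{e-1}(p-1)$}
Here $M_p=p^e$, $H=\{1\}$ and $\delta_p=p^{-e}=(1-1/p)/k$. We check that $\delta_q>\delta_p$ for every other prime $q$. For $q=2$ this follows from $M_2\le4(p-1)<p^2$. For odd $q$ with $g_q<k$ we have $\delta_q\ge\frac4{3k}$. If $g_q=k$, then $p\mid q-1$, so $q>p$ and again $\delta_q>\delta_p$.

By Lemma \ref{chowla} and Corollary \ref{dominant}, $d_k=h/p^e$ with $h=\frac12(p^e-1)$, and a set $I$ of this measure comes from $\Z_p$. As $\ol I$ is disjoint from $1-\ol I$, it has at most $h$ elements, so $I$ is a union of $h$ classes. No sum of two of them is $0$ or $1$. So $I$ omits $0$ and $-h$, and contains no two consecutive terms of $1,-1,2,-2,\dots,h$. The only possibility is $\{1,\dots,h\}$, which proves Proposition \ref{classification}(iv).

\subsection{Cubes}\label{cubes}
Let $k=3$. Call a set \emph{basic} if it is $\{n:n\equiv b\text{ or }b'\bmod8\}$ with $b\in\{1,7\}$ and $b'\in\{3,5\}$. Let $\mathcal F$ consist of the four basic sets and the sixteen sets
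$$\{n:n\equiv u,5u,10u\bmod13\}\cup\{n\in B:n\equiv6u\bmod13\},$$
where $B$ is basic and $u\in\{\pm1,\pm5\}$. All of them have density $\frac14$. The $80$ sets of Theorem \ref{higher}(a) are
\begin{multline*}
\{n:\epsilon n\equiv1,2,3\bmod9\}\cup\{n:\epsilon n\equiv4\bmod9,\ \epsilon'n\equiv1,2\bmod7\}\\
\cup\{n\in F:\epsilon n\equiv4\bmod9,\ \epsilon'n\equiv3\bmod7\},
\end{multline*}
with $\epsilon,\epsilon'\in\{\pm1\}$ and $F\in\mathcal F$.

We will use the following observation twice. Let $C\sub\Z_p$ be a residue class such that $C+C$ consists of cubes, and let $U\sub\Z_p\times Y$ be independent. Then
\begin{equation}\label{loop}
U\cap(C\times Y)\sub C\times U'\quad\text{for an independent }U'\sub Y.
\end{equation}
Indeed, take $U'=\{y:U^y\text{ meets }C\}$. For fixed $z\in Y$, average $|U\cap((s,z^3)-U)|=0$ over $s\in C+C$. This gives $\int|U^y\cap C|\,|U^{z^3-y}\cap C|\,dy=0$.

\begin{lemma}\label{quarter}
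The constant $\frac14$ covers $\Z_2$, and its tight sets are the basic sets. It also covers $\Z_{13}$, where its tight sets are $u\{1,5,10\}+13\Z_{13}$ for $u\in\{\pm1,\pm5\}$. For $p\notin\{2,3,7,13\}$, a constant smaller than $\frac14$ covers $\Z_p$.
\end{lemma}

\begin{proof}
For $p=2$, Lemma \ref{chowla} gives the cover. A tight set $I$ has measure $\frac14$ and lies in one class mod $2$. As $I$ misses $-I$, it occupies exactly half of each set $\pm c+8\Z_2$ in that class. This is impossible for $c=0$, since $I\cap8\Z_2$ is a dilate of an independent set. For odd $c$, write the two parts of $I$ as $c+8V$ and $-c+8V'$. Then $V'$ misses $\G(V)$ and $|V|+|V'|=1$, so $|V|\in\{0,1\}$ by (F2). Thus $I$ is basic.

For odd $p\equiv2\bmod3$, Lemma \ref{chowla} gives the cover $\frac1{2p}$. For $p\ge37$, Lemma \ref{spectral} applies with $\lam=2p^{-1/2}<\frac13$. For $p\equiv1\bmod3$, Gauss showed that the sums $\sum_{z\bmod p}e(az^3/p)$ with $p\nmid a$ are roots of $x^3-3px-pL$, where $4p=L^2+27L'^2$ and $L\equiv1\bmod3$ \cite[Chapter 4]{bew}. For $p=31$ this is $x^3-93x-124$, whose roots lie in $(-\frac{31}3,\frac{31}3)$. So again we can take $\lam<\frac13$.

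There remain $p=13$ and $p=19$. Write $\|V\|=p|V|$ for mass, let $I$ be independent and non-null, and put $t=\|I\|$ and $\G=\G(I)$. The cosets of $H$ are $H,2H,4H$. The set $I$ misses $4H$, because $2\cdot4H=H$. It has mass at most $1$ in each pair of classes $\pm c$, and at most $\frac12$ in the class $0$. If $0\in\ol I$, then $I$ misses $H$. Let $J\sub\ol I$ contain one element from each pair of nonzero classes that $I$ meets. We are free to multiply $I$ by a unit cube. For both primes, each nonzero residue is a difference of two elements of $H$ in at most two ways. So any $j$ translates of $H$ cover at least $j\#H-j(j-1)$ classes.

\smallskip
\emph{The prime $19$.} Here $H=\{1,7,8,11,12,18\}$ and $2H=\{2,3,14\}\cup\{5,16,17\}$. We show that $\|\G\|\ge\frac{24}7t$, so that $\frac7{31}$ is a cover. If $\#\ol I$ is at least $1$, $2$, $3$, then $\|\G\|$ is at least $6$, $10$, $12$ respectively. This settles $t\le\frac72$.

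Otherwise $\#J\ge4$, so $J$ meets $H$, whence $0\notin\ol I$ and $t\le\#J$. We may assume that $1\in J$. This excludes $7$, $11$, $17$, $18$ from $J$. As $8+12\in H$, after multiplying by $12$ if necessary we may assume that $J\cap H\sub\{1,12\}$. Any sum of elements from the two displayed parts of $2H$ lies in $H\cup\{0\}$, and $12+14\in H$. So $J$ is $\{1,2,3,14\}$, $\{1,2,3,12\}$ or $\{1,5,12,16\}$. Then $\#(H-J)$ is $15$, $14$ or $14$, which is enough.

\smallskip
\emph{The prime $13$.} Here $H=\{\pm1,\pm5\}$ and $2H=\{\pm2,\pm3\}$. All the sums $\pm2\pm3$ lie in $H$, so $\#(J\cap2H)\le1$. We must show that $\|\G\|\ge3t$. If $t\le\frac32$, the bound on translates gives $\|\G\|\ge4t$. Otherwise $0\notin\ol I$ and $t\le\#J\in\{2,3\}$.

Let $\#J=2$. If $\#(H-J)\ge7$, then $\|\G\|>3t$. If not, the two elements of $J$ differ by an element of $H-H$, a set disjoint from $H$. Then $H-J$ misses $\pm J$, so $\|\G\|\ge6+t>3t$.

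Let $\#J=3$. After scaling, $J$ is $\{1,5,2\}$ or $\{1,5,10\}$. Then $H-J$ is
$$\{0,3,4,6,7,9,10,11,12\}\qquad\text{or}\qquad\{0,2,3,4,7,8,9,11\},$$
and it misses the pair $\pm5$ or $\pm1$ respectively. Let $\theta\le1$ be the mass of $I$ in that pair, so that $t\le2+\theta$. In the first case $\|\G\|\ge9+\theta>3t$. In the second $\|\G\|\ge8+\theta\ge3t$, and equality requires $t=3$. It also requires $12\notin\ol I$, since otherwise we could choose $J=\{12,5,10\}=5\{1,5,2\}$. As $3,8\in H-J$, this leaves only $I=\{1,5,10\}+13\Z_{13}$. That set is tight, and $\G[I]$ omits just the class $6$.
\end{proof}

\begin{lemma}\label{base}
Let $Y_0=\prod_{p\ne3,7}\Z_p$. Then $\frac14$ covers $Y_0$, and the independent sets of measure $\frac14$ are the members of $\mathcal F$.
\end{lemma}

\begin{proof}
By Corollary \ref{dominant} we need only classify the independent $U\sub\Z_2\times\Z_{13}$ of measure $\frac14$. A basic set $B$ has $\G[B]=\Z_2$. So by Lemma \ref{product}, each section $U^y\sub\Z_2$ is null, full or basic. The set $V=\{y:U^y=\Z_2\}$ is independent, and $U^y$ is null on $\G(V)$. Thus $\frac14\le|V|+\frac14(1-|\G[V]|)$, so $V$ is null or tight.

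If $V$ is tight, then $V=u\{1,5,10\}$ and the rest of $U$ lies over the class $6u$. By \eqref{loop}, that part is the product of a basic set and this class.

If $V$ is null, then every section is basic. Put $V_B=\{y:U^y=B\}$. For $B'\ne B$ the set $B'$ meets $\G(B)$, so $V_{B'}$ misses $\G(V_B)$. Hence $\G(V_B)\sub V_B$, and by (F2) one of the $V_B$ has full measure.
\end{proof}

The primes $7$ and $3$ are added one after the other. This is where non-constant covers are needed.

\begin{lemma}\label{ladder}
Let $(p,M)$ be $(7,7)$ or $(3,9)$, and put $h=\frac12(M-1)$. Suppose that a space $Y$ has a cover $w<\frac{h-1}{M-1}$ with $\int w=d(Y)=:d$, and that the supremum $d(Y)$ is attained. Then $\Z_p\times Y$ has a cover of integral $d(\Z_p\times Y)=(h-1+d)/M$, taking values of the form $w(y)$ or $(h-1-w(y))/(M-2)$. The independent sets of this measure are
$$\big(\epsilon\{1,\dots,h-1\}\times Y\big)\cup\big(\{\epsilon h\}\times U'\big),$$
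where the classes are mod $M$, $\epsilon=\pm1$, and $U'\sub Y$ is independent of measure $d$.
\end{lemma}

\begin{proof}
Here $H=\{\pm1\}$, and all other cubes are $0$ mod $M$. Let $L$ be the union of the classes $\pm h$. For $0<\lam<\frac{h-1}{M-1}$, define $v_\lam=\lam$ on $L$ and
$$v_\lam=\frac{h-1-\lam}{M-2}=\frac12-\frac{\frac12+\lam}{M-2}>\lam\quad\text{off }L.$$

We claim that $v_\lam$ covers $\Z_p$. Let $I$ be independent and non-null. It misses $L$, as $2h\equiv-1$, and it does not meet both $0$ and $\pm1$. So $-\ol I$ is a nonempty proper subset of the interval $[-(h-1),h-1]$. Let $b$ and $b'$ be the numbers of classes of $\partial$ outside and inside $L$. Then $b\ge1$, and $b\ge2$ if $b'=0$. With $n=M|\G[I]\setminus L|$ we have
\begin{equation}\label{count}
2M|I|+b\le n\le M-2.
\end{equation}
This proves the claim, because
$$M\int_{\G[I]}v_\lam\ge\frac n2-\frac12-\lam+\lam b'\ge M|I|+\frac{b-1}2+\lam(b'-1)\ge M|I|.$$

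Put $W(x,y)=v_{w(y)}(x)\ge w(y)$. By Lemma \ref{product}, $W$ covers $\Z_p\times Y$. Its integral is $(h-1+d)/M$, which is the measure of the independent sets displayed in the statement.

Let $U$ be any independent set of this measure. For $x\notin L$ we have $W(x,\cdot)>w$ everywhere, so $W(x,\cdot)$ has no tight set. By Lemma \ref{product}, $U_x$ is null or full for almost all such $x$. The set $I=\{x\notin L:U_x=Y\}$ is independent, and $U$ misses $\G(I)\times Y$. By \eqref{loop},
$$h-1+d=M|U|\le M|I|+(2-b')d.$$
So $I$ is non-null, and \eqref{count} gives $M|I|\le h-1-\frac12(b-1)$. As $0<d<\frac12$, this forces $b=b'=1$ and $M|I|=h-1$. Then $-\ol I$ is an interval with at least $h-1$ elements which contains one end of $[-(h-1),h-1]$. It does not contain both $0$ and $\pm1$, so $I=\epsilon\{1,\dots,h-1\}$. Equality in \eqref{loop} determines the rest of $U$.
\end{proof}

Apply Lemma \ref{ladder} with $M=7$ to the space $Y_0$ and the cover $\frac14<\frac13$. This gives $d(\Z_7\times Y_0)=\frac9{28}$, with a cover taking the values $\frac14$ and $\frac7{20}$. Since $\frac7{20}<\frac38$, we may apply it again with $M=9$, and we obtain
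$$d_3=\frac19\left(3+\frac9{28}\right)=\frac{31}{84}.$$
Lemmas \ref{base} and \ref{ladder} identify the sets of this measure as the $80$ sets listed above. This completes the proof of Proposition \ref{classification}. \qed

\begin{thebibliography}{99}

\bibitem{bew} B. C. Berndt, R. J. Evans and K. S. Williams, \emph{Gauss and Jacobi Sums}, Wiley, 1998.

\bibitem{chase} Z. Chase, On sumsets containing a perfect square, arXiv preprint, January 2022.

\bibitem{eg} P. Erd\H{o}s and R. L. Graham, \emph{Old and New Problems and Results in Combinatorial Number Theory}, L'Enseignement Math\'ematique, Geneva, 1980.

\bibitem{kls} A. Khalfalah, S. Lodha and E. Szemer\'edi, Tight bound for the density of sequence of integers the sum of no two of which is a perfect square, \emph{Discrete Math.} 256 (2002), 243--255.

\bibitem{ks} A. Khalfalah and E. Szemer\'edi, On the number of monochromatic solutions of $x+y=z^2$, \emph{Combin. Probab. Comput.} 15 (2006), 213--227.

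\bibitem{kw} D. J. Kleitman and K. J. Winston, On the number of graphs without $4$-cycles, \emph{Discrete Math.} 41 (1982), 167--172.

\bibitem{los1} J. C. Lagarias, A. M. Odlyzko and J. B. Shearer, On the density of sequences of integers the sum of no two of which is a square. I. Arithmetic progressions, \emph{J. Combin. Theory Ser. A} 33 (1982), 167--185.

\bibitem{los2} J. C. Lagarias, A. M. Odlyzko and J. B. Shearer, On the density of sequences of integers the sum of no two of which is a square. II. General sequences, \emph{J. Combin. Theory Ser. A} 34 (1983), 123--139.

\bibitem{massias} J.-P. Massias, Sur les suites dont les sommes des termes deux \`a deux ne sont pas des carr\'es, Publications du D\'epartement de Math\'ematiques de Limoges, 1982.

\bibitem{nathanson} M. B. Nathanson, \emph{Additive Number Theory: Inverse Problems and the Geometry of Sumsets}, Springer, 1996.

\bibitem{samotij} W. Samotij, Counting independent sets in graphs, \emph{European J. Combin.} 48 (2015), 5--18.

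\bibitem{toth} \'A. T\'oth, Answer to a question of Alon and Lubetzky about the ultimate categorical independence ratio, arXiv:1112.6172.

\bibitem{vaughan} R. C. Vaughan, \emph{The Hardy--Littlewood Method}, 2nd ed., Cambridge University Press, 1997.

\bibitem{zhu} X. Zhu, The fractional version of Hedetniemi's conjecture is true, \emph{European J. Combin.} 32 (2011), 1168--1175.

\end{thebibliography}

\end{document}
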